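\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BM}{\mathcal{BM}}
\newcommand{\oo}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Small-scale circulation and the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
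\keywords{Navier--Stokes equations, Euler equations, inviscid limit, circulation,
concentration-cancellation}

\begin{abstract}
We prove that vanishing viscosity limits of two-dimensional Leray--Hopf solutions
solve the Euler equations under two one-sided interior conditions: a weak form of an
$L^1$ bound on the vorticity, and a lower bound on the circulation around small
circles. Vorticity of both signs may concentrate. The result contains the theorem of
Constantin, Lopes Filho, Nussenzveig Lopes and Vicol, as well as the criteria based on
strong compactness. It rests on an interpolation inequality for the trace-free part of
the momentum flux. An example, with forces that tend to zero, shows that bounds on the
energy and on the $L^1$ norm of the vorticity are not sufficient by themselves.
\end{abstract}

\maketitle

In a domain with walls it is not known, even in two dimensions, whether weak limits of
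Navier--Stokes flows solve the Euler equations when the viscosity tends to zero.
Constantin and Vicol \cite{CV} proposed to study this question under hypotheses placed
only on compact subsets of the domain. Two kinds of interior criteria are now
available. Those of \cite{CV,DN,SWW,BLN} make the velocities converge strongly. That
of Constantin, Lopes Filho, Nussenzveig Lopes and Vicol \cite[Theorem 1]{CLNV}, which
builds on the work of Delort \cite{D} and Schochet \cite{S}, lets the energy
concentrate. It requires that, for each compact subset $\K$ of the domain $\Omega$,
the vorticities $\oo^n$ satisfy
\begin{gather}
\sup_n\sup_{t\in(0,T)}\|\oo^n(t)\|_{L^1(\K)}<\infty, \label{oldL1}\\
\lim_{r\to0}\ \sup_n\int_0^T\sup_{x\in\K}\int_{B(x;r)\cap\Omega}|\oo^n(t,y)|\,dy\,dt=0.
\label{oldmax}
\end{gather}
The Delort--Schochet argument depends on the absolute value in \eqref{oldmax}. We show
that the conclusion does not. It suffices to control the circulation, with its sign,
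and only from below; moreover \eqref{oldL1} is needed only for the negative part of
the vorticity, and only up to errors which are small in $H^{-1}$
(Theorem~\ref{main}). The resulting criterion contains both of the earlier kinds, and
it applies to flows covered by neither (Proposition~\ref{ex1}). Under the weakened
form of \eqref{oldL1} we also find a necessary and sufficient condition for the
convergence of the trace-free momentum flux (Theorem~\ref{iff}). Finally, we show that
\eqref{oldL1} alone does not suffice if body forces are admitted, even forces which
are bounded in $L^2$ and tend to zero in every $L^p$, $p<2$ (Proposition~\ref{ex2}).

Fix $T>0$ and an arbitrary open set $\Omega\subset\R^2$. Let $\V$ be the space of
divergence-free fields in $C_c^\infty(\Omega)$, and $L^2_\sigma(\Omega)$ its closure
in $L^2(\Omega)$. We study the system
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
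\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\quad \dv u=0 & \text{in }(0,T)\times\Omega,\\
u=0 & \text{on }(0,T)\times\partial\Omega,
\end{array}\right.
\end{equation}
with $f\in L^2(0,T;L^2(\Omega))$. A Leray--Hopf solution is a weakly continuous map
$u:[0,T]\to L^2_\sigma(\Omega)$ which belongs to $L^2(0,T;H^1_0(\Omega))$, obeys the
energy inequality, and satisfies
\begin{equation}\label{weakNS}
\frac{d}{dt}\int_\Omega u\cdot\Phi\,dx
=\int_\Omega\big(\nabla\Phi:u\otimes u+\nu u\cdot\Delta\Phi+f\cdot\Phi\big)\,dx,
\qquad\Phi\in\V.
\end{equation}

\begin{definition}\label{euler}
A divergence-free field $u\in L^\infty(0,T;L^2(\Omega))$ is a \emph{weak solution of
the Euler equations with force $f$} if
\[
\int_0^T\!\!\int_\Omega\big(\partial_t\Phi\cdot u+\nabla\Phi:u\otimes u+f\cdot\Phi\big)\,dx\,dt=0
\]
for all divergence-free $\Phi\in C_c^\infty((0,T)\times\Omega)$.
\end{definition}

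We write $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The
vorticity $\oo=\curl u$ of a field $u\in L^2$ acts by
$\langle\oo,h\rangle=-\int u\cdot\nabla^\perp h$. Since $\nabla\Phi$ has zero trace,
Definition~\ref{euler} involves $u\otimes u$ only through the real and imaginary parts
of
\[
Q(u)=(u_1+iu_2)^2=u_1^2-u_2^2+2iu_1u_2 .
\]
The \emph{mean circulation} of $u$ about $x$ at scale $\rho$ is
\[
\Gamma[u](x,\rho)=\frac1\rho\int_0^\rho\oint_{\partial B(x;s)}u\cdot d\ell\,ds
=\frac1\rho\int_{B(x;\rho)}u(y)\cdot\frac{(y-x)^\perp}{|y-x|}\,dy
=\Big\langle\oo,\Big(1-\frac{|\cdot-x|}{\rho}\Big)_+\Big\rangle .
\]
Note that
\begin{equation}\label{GammaL2}
|\Gamma[u](x,\rho)|\le\sqrt\pi\,\|u\|_{L^2(B(x;\rho))}.
\end{equation}
We say that a statement depending on $n$ and $t$ holds \emph{up to $\eta$} if, for
each sufficiently large $n$, it is true for all $t\in[0,T]$ outside a set of measure at
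most $\eta$. This set may depend on $n$.

\begin{theorem}\label{main}
Let $u^n$ be Leray--Hopf solutions of \eqref{NS} with viscosities $\nu_n\to0$ and
forces $f^n$, and let $\oo^n=\curl u^n$. Suppose that:
\begin{enumerate}
\item[(A)] $u^n\wk u^\infty$ weak-$\ast$ in $L^\infty(0,T;L^2(\Omega))$ and
$f^n\wk f^\infty$ weakly in $L^2(0,T;L^2(\Omega))$;
\item[(B)] for every compact $\K\subset\Omega$ and every $\eta>0$ there is $M>0$ such
that, up to $\eta$,
\[
\langle\oo^n(t),h\rangle\ge-M\|h\|_{L^\infty}-\eta\|\nabla h\|_{L^2}
\quad\text{for all smooth $h\ge0$ supported in $\K$;}
\]
\item[(C)] for every compact $\K\subset\Omega$ and every $\eta>0$ there is $r>0$ such
that, up to $\eta$,
\[
\Gamma[u^n(t)](x,\rho)\ge-\eta\quad\text{for all $x\in\K$ and $0<\rho\le r$.}
\]
\end{enumerate}
Then
\begin{equation}\label{conv}
\lim_{n\to\infty}\int_0^T\Big|\int_\Omega a\,\big(Q(u^n)-Q(u^\infty)\big)\,dx\Big|\,dt=0
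\qquad\text{for every }a\in C_c(\Omega),
\end{equation}
and $u^\infty$ is a weak solution of the Euler equations with force $f^\infty$.
\end{theorem}

\begin{remark}
Condition \eqref{oldmax} implies both (B) and (C), even when $|\oo^n|$ is replaced by
the negative part $\oo^n_-$. Indeed, by Chebyshev's inequality there is $r$ such that
$\sup_{x\in\K}\int_{B(x;r)}\oo^n_-\le\eta$ up to $\eta$. This gives (C), and (B)
follows by covering $\K$ with finitely many of these discs. Thus Theorem~\ref{main}
contains \cite[Theorem 1]{CLNV}, and shows that hypothesis \eqref{oldL1} can be deleted
from that theorem.
\end{remark}

\begin{remark}
If instead \eqref{oldL1} is kept, then (B) holds and \eqref{oldmax} can be replaced by
\[
\lim_{r\to0}\ \limsup_{n\to\infty}\int_0^T\sup_{x\in\K,\ \rho\le r}
\Big(\int_{B(x;\rho)}\oo^n(t,y)\,dy\Big)_-\,dt=0,
\]
which implies (C). This is the main gain: vorticities of opposite signs are allowed to
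cancel inside the disc before any size is measured.
\end{remark}

\begin{remark}\label{strong}
Conditions (B) and (C) also hold whenever $u^n\to u^\infty$ strongly in
$L^2(0,T;L^2_\loc(\Omega))$. By Lusin's theorem and Chebyshev's inequality there are
then finitely many smooth fields such that, up to $\eta$, $u^n(t)$ is within $\eta/4$
of one of them in the $L^2$ norm of a neighborhood of $\K$. This gives (B) and, by
\eqref{GammaL2}, also (C). So the hypotheses of Theorem~\ref{main} are implied by any
criterion which yields local strong convergence. In particular $\curl u^\infty$ need
not be a measure.
\end{remark}

\begin{remark}
We have $|\Gamma[u^n](x,\rho)|\le C\rho\|\oo^n\|_{L^2}$, and
$\nu_n\int_0^T\|\oo^n\|_{L^2}^2\,dt$ is bounded. Hence (C) has to be checked only in
the range $c\,\eta^{3/2}\sqrt{\nu_n}\le\rho\le r$, for a small constant $c$. Similar
reductions to the scales above the viscous one appear in \cite{DN,DP}. Apart from this
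remark, we use only \eqref{weakNS} and the weak continuity of $u^n$ in
$L^2_\sigma(\Omega)$, so other impermeable boundary conditions are allowed as well.
\end{remark}

Small eddies whose circulation is of order one violate (C). They do no harm if their
circulation changes slowly compared with their turnover time $\rho^2$, and this
condition cannot be improved as far as \eqref{conv} is concerned. Fix any real, nonzero
$\va\in C_c^\infty(B(0;1))$.

\begin{theorem}\label{iff}
In the setting of Theorem~\ref{main}, assume only \textup{(A)} and \textup{(B)}. Then
\eqref{conv} holds if and only if, for every compact $\K\subset\Omega$,
\begin{equation}\label{D}
\liminf_{\rho\to0}\ \limsup_{n\to\infty}\int_0^T\sup_{x\in\K}
\Big|\rho^2\frac{d}{dt}\Big\langle\oo^n(t),\va\Big(\frac{\cdot-x}{\rho}\Big)\Big\rangle\Big|\,dt=0.
\tag{D}
\end{equation}
In that case $u^\infty$ is a weak solution of the Euler equations with force
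$f^\infty$.
\end{theorem}

\begin{remark}
Under (A) the integral in \eqref{D} is always bounded, see \eqref{rate} below. It
vanishes for time-independent flows, so Theorem~\ref{iff} includes, for our class of
forces, the steady concentration-cancellation theorem of DiPerna and Majda \cite{DM2};
see also \cite{S}. The time-dependent theorems of Alinhac \cite{A}, Zheng \cite{Z} and
Schochet \cite{S}, which restrict the geometry of the concentration set, are of a
different type, and we do not claim to recover them.
\end{remark}

The proofs rely on two lemmas which involve no dynamics. We write $\BM$ for the space
of bounded measures. For a distribution $\oo$ on $\R^2$, set
\[
[\oo]=\sup\Big\{\Big|\Big\langle\oo,g\Big(\frac{\cdot-x}{\rho}\Big)\Big\rangle\Big|\ :\
x\in\R^2,\ \rho>0,\ g\in C_c^\infty(B(0;1)),\ \|g\|_{C^2}\le1\Big\}.
\]
Clearly $[\oo]\le\|\oo\|_{\BM}$ and $[\Delta\theta]\le C\|\theta\|_{L^\infty}$.

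\begin{lemma}\label{key}
There is an absolute constant $C$ such that, if $\psi\in H^1(\R^2)$ has compact support
and $\oo=\Delta\psi\in\BM(\R^2)$, then
\begin{equation}\label{ineq}
\Big|\int_{\R^2}Q(\nabla^\perp\psi)\,dx\Big|\le C\,\|\oo\|_{\BM}\,[\oo].
\end{equation}
\end{lemma}

\begin{remark}
The bounded kernel of Delort and Schochet gives \eqref{ineq} with $\|\oo\|_{\BM}^2$ on
the right. The improvement is analogous to the inequality
$\|u\|_{L^2}^2\le C\|\nabla u\|_{L^1}\|u\|_{\dot B^{-1}_{\infty,\infty}}$ of
\cite{CDPX,CMO}. It does not follow from that inequality, since we control only
$\curl u$ in $L^1$. In fact \eqref{ineq} is false with $|u|^2$ in place of $Q(u)$, as
the fields \eqref{zn} below show.
\end{remark}

Let $\partial=\frac12(\partial_1-i\partial_2)$, and define
\[
N[u](x,\rho)=2\im\int(\partial^2\va)\Big(\frac{y-x}{\rho}\Big)\,Q(u(y))\,dy .
\]

\begin{lemma}\label{fixed}
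Let $D$ be an open disc, and let $v_k$ be divergence-free fields which converge weakly
to $v$ in $L^2$ on a neighborhood of $\overline D$. Assume that
\begin{enumerate}
\item[(b)] for every $\eta>0$ there is $M$ such that, for all large $k$,
\[
\langle\curl v_k,h\rangle\ge-M\|h\|_{L^\infty}-\eta\|\nabla h\|_{L^2}
\quad\text{whenever } 0\le h\in C_c^\infty(D).
\]
\end{enumerate}
Assume also one of the following:
\begin{enumerate}
\item[(c)] for every $\eta>0$ there is $r>0$ such that, for all large $k$,
$\Gamma[v_k]\ge-\eta$ on $D\times(0,r]$;
\item[(d)] $\lim_m\limsup_k\sup_{x\in D}|N[v_k](x,\rho_m)|=0$ for some sequence
$\rho_m\to0$.
\end{enumerate}
Then $\int aQ(v_k)\,dx\to\int aQ(v)\,dx$ for every $a\in C_c(D)$.
\end{lemma}

We first deduce the theorems from Lemma~\ref{fixed}, and then prove the two lemmas.

\begin{proof}[Proof of Theorems \ref{main} and \ref{iff}]
By (A) and \eqref{weakNS}, the functions $t\mapsto\int u^n\cdot\Phi$ are bounded in
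$H^1(0,T)$ for each $\Phi\in\V$. As $\V$ is dense in $L^2_\sigma(\Omega)$, the
Arzel\`a--Ascoli theorem shows that $u^\infty$ has a weakly continuous representative
and that
\begin{equation}\label{slices}
u^{n_k}(t_k)\wk u^\infty(t)\ \text{ in }L^2(\Omega)
\quad\text{whenever $n_k\to\infty$ and $t_k\to t$.}
\end{equation}

If \eqref{conv} holds, then $Q(u^n)\to Q(u^\infty)$ in
$\mathcal D'((0,T)\times\Omega)$, because $Q(u^n)$ is bounded in
$L^\infty(0,T;L^1(\Omega))$. We may then pass to the limit in \eqref{weakNS}, and
$u^\infty$ satisfies Definition~\ref{euler}. So only the assertions about \eqref{conv}
need proof.

Assume (B) and (C). By a partition of unity, we may take $a\in C_c(D)$, where $D$ is a
disc with $\K=\overline D\subset\Omega$. The functions
\[
E_n(t)=\int a\,\big(Q(u^n(t))-Q(u^\infty(t))\big)\,dx
\]
are uniformly bounded, so it is enough to show that they tend to zero in measure. Let
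$\sigma>0$. By Lusin's theorem there is a compact set $J\subset[0,T]$, with
$|J|\ge T-\sigma$, on which $u^\infty$ is continuous in the $L^2$ norm. For $m\ge1$,
apply (B) and (C) with $\eta_m=2^{-m}\sigma$. We obtain $M_m$, $r_m$, $n_m$ and, for
$n\ge n_m$, sets $X_{n,m}$ of measure at most $2\eta_m$ outside of which both
inequalities hold. The sets
\[
J_n=J\setminus\bigcup_{m:\ n_m\le n}X_{n,m}
\]
have measure at least $T-3\sigma$. Suppose that $n_k\to\infty$, $t_k\in J_{n_k}$ and
$t_k\to t\in J$. The fields $v_k=u^{n_k}(t_k)$ satisfy (b) and (c), and
$v_k\wk u^\infty(t)$ by \eqref{slices}. Moreover $u^\infty(t_k)\to u^\infty(t)$ in
$L^2$. Lemma~\ref{fixed} therefore gives $E_{n_k}(t_k)\to0$. Since $J$ is compact, it
follows that $\sup_{J_n}|E_n|\to0$. As $\sigma$ is arbitrary, Theorem~\ref{main} is
proved.

For Theorem~\ref{iff}, take $\Phi=\nabla^\perp[\va((\cdot-x)/\rho)]$ in
\eqref{weakNS}. The identity
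$\nabla\nabla^\perp g:u\otimes u=2\im(Q(u)\,\partial^2g)$, valid for real $g$, gives
\begin{equation}\label{rate}
\Big|\rho^2\frac{d}{dt}\Big\langle\oo^n,\va\Big(\frac{\cdot-x}{\rho}\Big)\Big\rangle
+N[u^n](x,\rho)\Big|\le C\big(\nu_n\|u^n\|_{L^2}+\rho^2\|f^n\|_{L^2}\big).
\end{equation}
Hence \eqref{D} is equivalent to
\begin{equation}\label{DN}
\liminf_{\rho\to0}\ \limsup_{n\to\infty}\int_0^T\sup_{x\in\K}|N[u^n(t)](x,\rho)|\,dt=0 .
\end{equation}
If \eqref{DN} holds, Chebyshev's inequality provides $\rho_m\le1/m$ such that
$\sup_{\K}|N[u^n(t)](\cdot,\rho_m)|\le\eta_m$ up to $\eta_m$. The preceding argument
then applies, with (d) in place of (c).

Conversely, assume \eqref{conv}. For fixed small $\rho$, the functions
$(\partial^2\va)((\cdot-x)/\rho)$, $x\in\K$, belong to $C_c(\Omega)$ and form a compact
set in the uniform norm. Therefore
\[
\limsup_{n\to\infty}\int_0^T\sup_{x\in\K}|N[u^n](x,\rho)|\,dt
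=\int_0^T\sup_{x\in\K}|N[u^\infty](x,\rho)|\,dt
\le C\int_0^T\sup_{x\in\K}\|u^\infty\|_{L^2(B(x;\rho))}^2\,dt .
\]
The last integral tends to zero with $\rho$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Mollification increases neither $\|\oo\|_{\BM}$ nor $[\oo]$, so we may assume that
$\psi\in C_c^\infty(\R^2)$. Identify $\R^2$ with $\mathbb C$ and let $H(z)=z/\bar z$.
The fundamental solution $E(z)=(8\pi)^{-1}|z|^2\log|z|$ of $\Delta^2$ satisfies
$\bar\partial^2E=H/(16\pi)$, and $\psi=E\ast\Delta\oo$. Hence
\begin{equation}\label{kernel}
\int Q(\nabla^\perp\psi)=-4\int(\bar\partial\psi)^2=4\int\psi\,\bar\partial^2\psi
=\frac1{4\pi}\iint H(x-y)\,\oo(x)\oo(y)\,dx\,dy .
\end{equation}
This is the constant coefficient case of the identity used in \cite{D,S}. Put
$\mu=|\oo|\,dx$, $M=\mu(\R^2)$ and $\delta=[\oo]$. Since $|H|=1$, we may assume that
$0<\delta<M$.

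Choose $\phi\in C_c^\infty(B(0;1))$ and $\theta\in C_c^\infty((100,400))$, both
nonnegative, such that $\sum_{p\in\Z^2}\phi(x-p)=1$ on $\R^2$ and
$\sum_{j\in\Z}\theta(2^{-j}s)=1$ for $s>0$. For $j\in\Z$, $\ell=2^j$ and
$p,q\in\ell\Z^2$, let
\[
I_{jpq}=\int\phi\Big(\frac{x-p}{\ell}\Big)P_{jq}(x)\,\oo(x)\,dx,\qquad
P_{jq}(x)=\int H(x-y)\,\theta\Big(\frac{|x-y|}{\ell}\Big)\phi\Big(\frac{y-q}{\ell}\Big)\oo(y)\,dy .
\]
The double integral in \eqref{kernel} is the absolutely convergent sum of the
$I_{jpq}$. We have $I_{jpq}=I_{jqp}$, and $I_{jpq}=0$ unless
\begin{equation}\label{sep}
98\ell<|p-q|<402\ell .
\end{equation}
We consider only triples satisfying \eqref{sep}. The definition of $[\oo]$, used in the
variable $y$, gives $|\nabla^mP_{jq}|\le C\delta\ell^{-m}$ for $m=0,1,2$. Using it
again in the variable $x$, we find
\begin{equation}\label{twobounds}
|I_{jpq}|\le C\delta^2,\qquad |P_{jq}(x)|\le C\min\{\delta,\mu(A_j(x))\},
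\end{equation}
where $A_j(x)=\{y:100\ell<|y-x|<400\ell\}$. Call $(j,p)$ \emph{heavy} if
$\mu(B(p;2\ell))\ge\delta$, and \emph{light} otherwise.

We begin with the terms in which $(j,p)$ is light. Let $j(x)$ be the largest integer
such that $\mu(B(x;2^{j(x)}))<\delta$. If $(j,p)$ is light and $|x-p|<\ell$, then
$j\le j(x)$. For each $(j,p)$ only boundedly many $q$ satisfy \eqref{sep}. Hence
\[
\sum_{(j,p)\text{ light}}\ \sum_q|I_{jpq}|
\le C\int\sum_{j\le j(x)}\min\{\delta,\mu(A_j(x))\}\,d\mu(x).
\]
The annuli $A_j(x)$ with $j\le j(x)-9$ lie in $B(x;2^{j(x)})$ and cover no point more
than twice, so they contribute at most $2\delta$ to the inner sum. The other nine
contribute at most $9\delta$. The total is thus at most $C\delta M$. By symmetry, the
same is true of the terms in which $(j,q)$ is light.

By the first bound in \eqref{twobounds}, it remains to show that there are at most
$CM/\delta$ triples, over all scales, for which $(j,p)$ and $(j,q)$ are both heavy. The
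count is the one behind the well-separated pair decomposition of Callahan and Kosaraju
\cite{CK}. Consider the open discs of $\mu$-measure at least $\delta$. Their radii are
bounded below, as $\oo$ is bounded. Select such discs one at a time, each disjoint from
those already selected and with radius at most twice the infimum of the radii still
available. The process ends after at most $M/\delta$ steps. Let $S$ be the set of
centers. If $\mu(B(x;R))\ge\delta$, then $B(x;R)$ meets a selected disc, and the first
one that it meets has radius at most $2R$. Thus $\operatorname{dist}(x,S)\le3R$.

Next choose sets $S_j\subset S$, $j\in\Z$, with $S_{j+1}\subset S_j$, such that $S_j$
is maximal among the subsets of $S$ whose points are at least $2^j$ apart. To do so,
take a single point for all large $j$ and add points as $j$ decreases. If $(j,p)$ and
$(j,q)$ are heavy, there are $p',q'\in S_j$ with $|p-p'|<7\ell$ and $|q-q'|<7\ell$. By
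\eqref{sep},
\[
84\ell<|p'-q'|<416\ell<2^{j+9},
\]
so one of $p',q'$ lies in $S_j\setminus S_{j+9}$. For given $j$, a point of this set is
associated in this way with boundedly many pairs $(p,q)$. Each point of $S$ belongs to
$S_j\setminus S_{j+9}$ for at most nine values of $j$. The number of triples is
therefore at most $C\,\#S\le CM/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fixed}]
We may assume that $v=0$. Indeed, $Q(v_k)-Q(v_k-v)\wk Q(v)$ weakly in $L^1$, and the
hypotheses pass to $v_k-v$. For (b) this follows by approximating $v$ in $L^2$ by
smooth fields. For (c) and (d), note that $\Gamma$ and $N$ change by at most
$C\|v\|_{L^2(B(x;\rho))}$. Along a subsequence, $Q(v_k)$ converges weak-$\ast$ to a
complex measure $R$ on $D$, and we must show that $R=0$.

Write $v_k=\nabla^\perp\psi_k$ in $D$, where $\psi_k$ has mean zero. Then $\psi_k$ is
bounded in $H^1(D)$ and tends to zero in $L^2(D)$. Fix a real $\chi\in C_c^\infty(D)$
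and put $\Psi_k=\chi\psi_k$. Then
\begin{equation}\label{local}
\nabla^\perp\Psi_k-\chi v_k\to0\ \text{ in }L^2,\qquad
Q(\nabla^\perp\Psi_k)\wk\chi^2R .
\end{equation}
Fix also $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\supp\chi$.
Below, $C$ may depend on $D$, $\chi$, $\zeta$ and $\sup_k\|v_k\|_{L^2}$, but not on
$k$, $\eta$ or $M$. We use two claims, proved at the end.

\begin{claim}\label{split}
For every $\eta\in(0,1)$ there is $M\ge1$ such that, for all large $k$,
$\Psi_k=\xi_k+\theta_k$, where $\xi_k,\theta_k\in H^1(\R^2)$ are supported in
$\supp\zeta$ and
\[
\|\Delta\xi_k\|_{\BM}\le CM,\qquad\|\nabla\theta_k\|_{L^2}\le C\eta,\qquad
\|\theta_k\|_{L^\infty}\le\eta^2/M .
\]
\end{claim}

\begin{claim}\label{small}
If \textup{(c)} holds, then $[\Delta\Psi_k]\to0$.
\end{claim}

Assume (c). We have
$\|Q(\nabla^\perp\Psi_k)-Q(\nabla^\perp\xi_k)\|_{L^1}\le C\eta$ and
$[\Delta\xi_k]\le[\Delta\Psi_k]+C\eta^2/M$. Lemma~\ref{key}, applied to $\xi_k$, gives
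\[
\Big|\int Q(\nabla^\perp\Psi_k)\Big|\le CM[\Delta\Psi_k]+C\eta^2+C\eta .
\]
Letting $k\to\infty$ and then $\eta\to0$, we get $\int\chi^2\,dR=0$. Since $\chi$ is
arbitrary, polarization shows that $R=0$.

Assume instead (d). Given $x_0\in D$ and $e\in\R^2$, evaluate $N[v_k]$ at
$(x_0-\rho_me,\rho_m)$, and let $k\to\infty$ and then $m\to\infty$. By dominated
convergence,
\[
\im\big(R(\{x_0\})\,\partial^2\va(e)\big)=0\qquad\text{for all }e\in\R^2 .
\]
A nonzero differential operator with constant coefficients cannot annihilate $\va$. So
$R$ has no atoms.

We now argue as in Lions' concentration-compactness lemma \cite{Lions}. Fix $\eta$.
Along a subsequence $\xi_k\wk\xi$ in $H^1$, and $\|\nabla\xi\|_{L^2}\le C\eta$ because
$\Psi_k\wk0$. Let $\xi_k'=\xi_k-\xi$. These functions have a common compact support and
$\Delta\xi'_k$ is bounded in $\BM$. So they are precompact in $W^{1,1}$, and they tend
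to zero in that space and in $L^2$. Along a further subsequence,
$|\Delta\xi_k'|\wk\mu$ and $Q(\nabla^\perp\xi_k')\wk R'$ as measures, and
$\|\chi^2R-R'\|_{\BM}\le C\eta$. For real $a\in C_c^\infty(\R^2)$, apply
Lemma~\ref{key} to $a\xi_k'$ and use $[\,\cdot\,]\le\|\cdot\|_{\BM}$. In the limit,
\[
\Big|\int a^2\,dR'\Big|\le C\Big(\int|a|\,d\mu\Big)^2 .
\]
By approximation, $|R'(X)|\le C\mu(X)^2$ for every Borel set $X$. If $X$ contains no
atom of $\mu$, we can divide it into any number of pieces of equal $\mu$-measure, and
we find that $R'(X)=0$. Thus $R'$ is carried by a countable set, which makes it
singular with respect to $\chi^2R$. It follows that
$\|\chi^2R\|_{\BM}\le\|\chi^2R-R'\|_{\BM}\le C\eta$. Hence $R=0$ in this case too.

\begin{proof}[Proof of Claim \ref{split}]
For $h\in C_c^\infty(D)$ we have
\[
\langle\Delta\Psi_k,h\rangle=\langle\curl v_k,\chi h\rangle
+\int h\,\nabla\chi\cdot\nabla\psi_k-\int\psi_k\nabla\chi\cdot\nabla h .
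\]
Apply (b), with a small multiple of $\eta$, to the two nonnegative functions
$\|\chi h\|_{L^\infty}\zeta\pm\chi h$. Since $\langle\curl v_k,\zeta\rangle$ is bounded
and $\psi_k\to0$ in $L^2$, there is $M\ge1$ such that, for all large $k$,
\begin{equation}\label{twosided}
\Big|\int\nabla\Psi_k\cdot\nabla h\Big|\le M\|h\|_{L^\infty}+\eta\|\nabla h\|_{L^2}.
\end{equation}
By dilation and mollification, \eqref{twosided} extends to all
$h\in H^1_0(D)\cap L^\infty(D)$.

Let $\lambda=\eta^2/M$. Let $h_k$ be the projection of $\Psi_k$, for the Dirichlet
inner product, onto the closed convex set $\{g\in H^1_0(D):|g|\le\lambda\}$. For every
$g$ in this set,
\[
\int\nabla(\Psi_k-h_k)\cdot\nabla g\le\int\nabla(\Psi_k-h_k)\cdot\nabla h_k .
\]
Take the supremum over $g$, and use \eqref{twosided} with $h=h_k$. This gives
\[
\lambda\,\|\Delta(\Psi_k-h_k)\|_{\BM(D)}+\|\nabla h_k\|_{L^2}^2
\le\eta^2+\eta\|\nabla h_k\|_{L^2}.
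\]
Hence $\|\nabla h_k\|_{L^2}\le2\eta$ and $\|\Delta(\Psi_k-h_k)\|_{\BM(D)}\le2M$. By the
product rule and Poincar\'e's inequality, $\theta_k=\zeta h_k$ and
$\xi_k=\zeta(\Psi_k-h_k)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Claim \ref{small}]
If the claim fails then, along a subsequence, there are $x_k,\rho_k,g_k$ as in the
definition of $[\,\cdot\,]$ such that the numbers
$c_k=\langle\Delta\Psi_k,g_k((\cdot-x_k)/\rho_k)\rangle$ stay away from zero. Since
$|c_k|\le C\rho_k^{-2}\|\Psi_k\|_{L^1}$, we have $\rho_k\to0$. We may assume that
$x_k\to x_*\in\supp\chi$, that $g_k\to g$ in $C^1$, and that the fields
$w_k(y)=\rho_kv_k(x_k+\rho_ky)$ converge weakly in $L^2_\loc$ to some $w$. The
rescaling preserves $L^2$ norms, so $w\in L^2(\R^2)$.

We have $\Gamma[w_k](y,s)=\Gamma[v_k](x_k+\rho_ky,\rho_ks)$. Thus (c) implies that
$\Gamma[w](y,s)\ge0$ for all $y$ and $s$. As $s\to0$, the functions
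$3(\pi s^2)^{-1}\Gamma[w](\cdot,s)$ converge to $\curl w$ in $\mathcal D'$. Hence
$\curl w$ is a nonnegative measure. Test it against the logarithmic cutoff which equals
$1$ on $B(0;L)$ and vanishes outside $B(0;L^2)$, as one does for vorticity of one sign
\cite{S}. The result is
\[
(\curl w)(B(0;L))\le\|w\|_{L^2}\,(2\pi/\log L)^{1/2}\qquad\text{for all }L>1,
\]
so $\curl w=0$. But then, by \eqref{local},
\[
c_k=-\int\chi(x_k+\rho_ky)\,w_k\cdot\nabla^\perp g_k\,dy+o(1)
\longrightarrow\chi(x_*)\langle\curl w,g\rangle=0,
\]
a contradiction.
\end{proof}

With both claims established, Lemma~\ref{fixed} is proved.
\end{proof}

We turn to two examples, in both of which $\Omega=B(0;1)$. The first shows that
Theorem~\ref{main} goes strictly beyond the earlier criteria, for unforced flows with
the no-slip condition. It uses an oscillating version of the phantom vortices of
\cite{DM1}. A field of the form $\alpha(|x|)x^\perp$ will be called \emph{circular}.

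\begin{prop}\label{ex1}
Let $u_0\in L^2(\Omega)$ be circular. There are $\nu_n\to0$ and Leray--Hopf solutions
$u^n$ of \eqref{NS}, with $f^n=0$, which satisfy \textup{(A)}, \textup{(B)} and
\textup{(C)} with $u^\infty=u_0$, while each of
\[
\int_{B(0;1/n)}|u^n(t)|^2\,dx,\qquad\int_{B(0;1/n)}\oo^n_+(t)\,dx,\qquad
\int_{B(0;1/n)}\oo^n_-(t)\,dx
\]
is bounded below by a positive constant for all large $n$ and all $t\in(0,T]$. Thus the
convergence is not strong and \eqref{oldmax} fails. If $\curl u_0$ is not a locally
finite measure, \eqref{oldL1} fails as well.
\end{prop}

\begin{proof}
Take a nonzero $b\in C_c^\infty((1,2))$ with $0\le b\le1$, and let $e_0=\pi\int b^2$.
Writing $s=\log(1/|x|)$, set
\begin{equation}\label{zn}
z^n(x)=g_n(s)\frac{x^\perp}{|x|^2},\qquad
g_n(s)=\frac1n\,b\Big(\frac{s}{n^2}\Big)\sin\frac sn .
\end{equation}
This field is smooth and supported in $B(0;e^{-n^2})$, and
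$\curl z^n=-g_n'(s)/|x|^2$. Since $|z^n|\le1/(n|x|)$, we find
\[
\|z^n\|_{L^2}^2=2\pi\!\int g_n^2\,ds\to e_0,\qquad
\|\curl z^n\|_{L^1}=2\pi\!\int|g_n'|\,ds\le C,\qquad
|\Gamma[z^n]|+[\curl z^n]\le\frac Cn .
\]
For circular fields the nonlinear term is a gradient. So the solution with datum
$u_0+z^n$ is given by the Stokes semigroup at time $\nu t$. By the strong continuity of
this semigroup we can choose $\nu_n\to0$ so that
$\sup_{t\le T}\|u^n(t)-u_0-z^n\|_{L^2}\le1/n$. This gives (A) and the lower bound on
the energy. The sequence $z^n$ satisfies (B) and (C) by the estimates above, and
$u^n-z^n$ satisfies them by the argument of Remark~\ref{strong}. Hence so does $u^n$.

Finally let $h_n^\pm=\frac12b(s/n^2)(1\mp\cos(s/n))$. These functions take values in
$[0,1]$, are supported in $B(0;e^{-n^2})$, and are bounded in $H^1$. Therefore,
uniformly in $t$,
\[
\int_{B(0;1/n)}\oo^n_\pm(t)\,dx\ge\pm\langle\oo^n(t),h_n^\pm\rangle
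=\mp2\pi\int g_n'h_n^\pm\,ds+o(1)\longrightarrow\frac{e_0}{2}.
\]
The last assertion holds because a local bound in $L^1$ would make the limit
$\curl u_0$ a locally finite measure.
\end{proof}

The second example concerns the question, going back to \cite{DM1,DM2} (see also
\cite{La}), whether bounds on the energy and on the $L^1$ norm of the vorticity suffice
for time-dependent flows, as they do for steady ones. In the setting of
Theorem~\ref{main} they do not.

\begin{prop}\label{ex2}
There are $\nu_n\to0$, forces $f^n$, and Leray--Hopf solutions $u^n$ of \eqref{NS},
smooth in $x$ and compactly supported in $\Omega$, such that
\[
\sup_n\big(\|u^n\|_{L^\infty(0,T;L^2(\Omega))}+\|\oo^n\|_{L^\infty(0,T;L^1(\Omega))}
+\|f^n\|_{L^\infty(0,T;L^2(\Omega))}\big)<\infty,
\]
$f^n\to0$ in $L^\infty(0,T;L^p(\Omega))$ for every $p<2$, and $u^n\wk t\,b(x)$
weak-$\ast$ in $L^\infty(0,T;L^2(\Omega))$, where $b\in\V$ is circular and nonzero. The
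limit is not a weak solution of the unforced Euler equations.
\end{prop}

\begin{remark}
Thus (C) cannot be deleted from Theorem~\ref{main}. Nor is it enough to assume (C) for
one fixed $\eta>0$: replace $u^n$ by $\lambda u^n(\lambda t,x)$ with $\lambda$ small,
and use \eqref{GammaL2}. We do not know whether such an example exists with $f^n=0$.
\end{remark}

\begin{remark}
The flow is a small, fast Lamb--Chaplygin dipole. The idea of producing a mean stress
with such dipoles, and of correcting the fluctuations by an integration in time, is
taken from the convex integration scheme of Bru\`e, Colombo and Kumar \cite{BCK}. In a
recent preprint, Li \cite{Li} adapts that scheme to construct weak Euler solutions for
vortex sheet data of arbitrary sign; those solutions are not obtained as viscous
limits. In both works the error is the divergence of a stress which is small in $L^1$.
Here it must be a force bounded in $L^2$. To achieve this we steer the dipole with a
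patch of uniform vorticity, as in the classical dipoles with circular paths
\cite{FSW,MvH}, and leave the opposite circulation in a thin trail behind it.
\end{remark}

\begin{proof}[Proof of Proposition \ref{ex2}]
We first describe the path of the dipole. In polar coordinates $(r,\vartheta)$,
consider a curve with
\[
r=\frac{3+\cos p}{10},\qquad\frac{d\vartheta}{dp}=1+g(p),\qquad p\in\R .
\]
Here $g\ge0$ is smooth and $2\pi$-periodic, vanishes near $[0,\pi]$, and
$\pi^{-1}\int_0^{2\pi}g$ is irrational. Let $\gamma(s)$ be the parametrization by
arclength, $\tau=\gamma'$ and $\tau'=\kappa\tau^\perp$. If $L$ is the length of one
period, then $\gamma(s+L)$ is obtained from $\gamma(s)$ by a fixed rotation through an
irrational multiple of $\pi$. In particular $\kappa$ is smooth and periodic. The
quantity
\[
\gamma^\perp\cdot\tau=r^2\vartheta_p\,(r_p^2+r^2\vartheta_p^2)^{-1/2}
\]
is a function $j_+(r)$ on the arcs where $r$ increases, and a function $j_-(r)$ on the
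arcs where $r$ decreases. Since $r_p^2$ is the same function of $r$ on both,
$q=j_+-j_-$ is a nonzero element of $C_c^\infty((1/5,2/5))$.

Next we recall the dipole. Let $k_0$ be the first positive zero of the Bessel function
$J_1$. For $V\in\R^2$, let $W_V=\nabla^\perp\psi_V$ and $\varpi_V=\Delta\psi_V$, where
\[
\psi_V(y)=(y^\perp\cdot V)\,\Lambda(|y|),\qquad
\Lambda(r)=\begin{cases}1-\dfrac{2J_1(k_0r)}{k_0J_1'(k_0)\,r},&r\le1,\\[2mm]
r^{-2},&r\ge1.\end{cases}
\]
The function $\Lambda$ is $C^1$ across $r=1$. The field $W_V$ is linear in $V$ and
Lipschitz in $y$, and $|W_V|\le C|V|(1+|y|)^{-2}$. Moreover
$W_V-V=\nabla^\perp(\psi_V-y^\perp\cdot V)$ and
$\varpi_V=-k_0^2(\psi_V-y^\perp\cdot V)\mathbf 1$, where $\mathbf 1$ is the indicator
function of the unit disc, on whose boundary $\psi_V-y^\perp\cdot V$ vanishes. Let also
$Z(y)=y^\perp/\max\{1,|y|^2\}$, so that $\curl Z=2\cdot\mathbf 1$. In the sense of
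distributions,
\begin{equation}\label{algebra}
(W_V-V)\cdot\nabla\varpi_V=(W_V-V)\cdot\nabla\mathbf 1=Z\cdot\nabla\mathbf 1=0,\qquad
Z\cdot\nabla\varpi_V=-\varpi_{V^\perp}.
\end{equation}
The Fourier transform of $W_V$ is $\xi^\perp(\xi^\perp\cdot V)$ times a radial
function. So, by Plancherel's theorem, there is $\beta>0$ such that
\begin{equation}\label{stress}
\int_{\R^2}W_V\otimes W_V\,dy=\beta\big(V\otimes V+\tfrac12I\big)\qquad\text{when }|V|=1 .
\end{equation}
We define
\[
b(x)=-\frac{\beta\,q'(|x|)}{2\pi L|x|^3}\,x^\perp .
\]
As $b\cdot\nabla b$ is a gradient and $b$ is a nonzero element of $\V$, the field $tb$
does not satisfy Definition~\ref{euler} with $f=0$.

For $0<\eps<1/8$ put
\[
s=t/\eps,\qquad y=(x-\gamma(s))/\eps .
\]
Unless otherwise indicated, $\gamma,\tau,\kappa,\kappa'$ are evaluated at $s$. We write
$\E(u)=\partial_tu+u\cdot\nabla u$ and $L^\infty L^p=L^\infty(0,T;L^p(\Omega))$. A
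family of fields is \emph{negligible} if it is bounded in $L^\infty L^2$ and tends to
zero in $L^\infty L^1$ as $\eps\to0$. A family $a^\eps$ is \emph{admissible} if each
$a^\eps$ is a Lipschitz map from $[0,T]$ into a finite-dimensional subspace of $\V$,
and $|a^\eps|+|\nabla a^\eps|+\eps|\partial_ta^\eps|\le C$ with $C$ independent of
$\eps$.

\begin{claim}\label{build}
There are fields $G^\eps(t)$, all lying in one compact subset of $L^2(\Omega)$, with
the following property. For every admissible family $a^\eps$ there are divergence-free
fields $u^\eps$, smooth in $x$, Lipschitz in $t$ and compactly supported in $\Omega$,
such that $\curl u^\eps$ is bounded in $L^\infty L^1$ and
\begin{gather}
u^\eps-a^\eps-\eps^{-1}W_\tau(y)\to0\quad\text{in }L^\infty L^2,\label{shape}\\
\E(u^\eps)=\E(a^\eps)+G^\eps+\text{a negligible family}+\text{a gradient}.\label{error}
\end{gather}
\end{claim}

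\begin{claim}\label{average}
If $a^\eps=tb$ in Claim~\ref{build}, then
$\int_0^T\!\int_\Omega\E(u^\eps)\cdot\Phi\,dx\,dt\to0$ for every divergence-free
$\Phi\in C_c^\infty((0,T)\times\Omega)$.
\end{claim}

Let us see that the claims imply the proposition. Let $h^\eps(t)$ be the orthogonal
projection of $b+G^\eps(t)$ onto $L^2_\sigma(\Omega)$. By Claim~\ref{average} and
\eqref{error}, $h^\eps\wk0$ in $L^2(0,T;L^2_\sigma(\Omega))$. Fix a sequence in $\V$
which is dense in $L^2_\sigma(\Omega)$, and let $\Pi_j$ be the orthogonal projection
onto the span of its first $j$ terms. For fixed $j$, as $\eps\to0$,
\[
\sup_{t\le T}\Big\|\int_0^t\Pi_jh^\eps\,dt'\Big\|_{C^1(\overline\Omega)}
+\eps\,\|\Pi_jh^\eps\|_{L^\infty L^\infty}\to0 .
\]
This remains true if $j=j(\eps)$ tends to infinity slowly enough. The family
\[
a^\eps=tb-\int_0^t\Pi_{j(\eps)}h^\eps\,dt'
\]
is then admissible. Up to a gradient, $\E(a^\eps)+G^\eps$ equals
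\[
(I-\Pi_{j(\eps)})h^\eps+\big(a^\eps\cdot\nabla a^\eps-t^2b\cdot\nabla b\big).
\]
This tends to zero in $L^\infty L^2$, because the $h^\eps(t)$ lie in a compact set.
Apply Claim~\ref{build} to the new family $a^\eps$. The resulting fields satisfy
$u^\eps\wk tb$ by \eqref{shape}, and $\E(u^\eps)+\nabla p^\eps$ is negligible for
suitable $p^\eps$. Take $\eps=\eps_n\to0$, and choose $\nu_n\to0$ so small that
$\nu_n\Delta u^{\eps_n}\to0$ in $L^\infty L^2$. Then $u^n=u^{\eps_n}$ is a strong
solution of \eqref{NS} with a negligible force. By interpolation, this force tends to
zero in $L^\infty L^p$ for all $p<2$.

\begin{proof}[Proof of Claim \ref{build}]
We drop the superscript $\eps$. Let $\sigma_0=1/\|\kappa\|_{L^\infty}$ and
$Y(s,x)=\kappa'(s)Z((x-\gamma(s))/\eps)$. Define the trail $z$ and the field $F$ by
\[
z(t,x)=-\int_0^{\sigma_0}\Big(1-\frac{\sigma}{\sigma_0}\Big)Y(s-\sigma,x)\,d\sigma,\qquad
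F(t,x)=\frac1{\eps\sigma_0}\int_0^{\sigma_0}Y(s-\sigma,x)\,d\sigma .
\]
An integration by parts in $\sigma$ gives
\begin{equation}\label{trail}
\partial_tz+\eps^{-1}\kappa'Z(y)=F .
\end{equation}
Let $d$ be the distance from $x$ to the arc $\gamma([s-\sigma_0,s])$, attained at
$\gamma(s-\sigma_*)$. On this arc, chords are at least half as long as the arcs they
subtend. So $|x-\gamma(s-\sigma)|\ge\max\{d,|\sigma-\sigma_*|/4\}$. Since
$|\nabla^iZ(y)|\le C(1+|y|)^{-1-i}$ for $i=0,1$, it follows that
\begin{equation}\label{trailbounds}
|z|\le C\eps\log\frac1\eps,\qquad|\nabla z|\le\frac{C\eps}{\eps+d},\qquad
|\partial_tz|\le\frac C\eps,\qquad|F|\le C\log\Big(2+\frac1d\Big).
\end{equation}
In particular $F(t)$ is bounded in $L^4(\Omega)$. It is also an average, with bounded
weights, of translates of $\eps^{-1}Z(x/\eps)$, and these kernels form a precompact
family in $L^1_\loc$. Hence the fields $F(t)$ lie in a compact subset of $L^2(\Omega)$
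which does not depend on $\eps$.

Let $c=a+z$ and $m(t)=c(t,\gamma(s))$. By \eqref{trailbounds} and admissibility,
\begin{equation}\label{mbounds}
|\nabla c|+|m|+\eps|\dot m|\le C .
\end{equation}
Set
\[
V=\tau-\eps m,\qquad w=\eps^{-1}W_V(y)+\kappa Z(y),\qquad U=c+w .
\]
We denote the curl of a field by $\oo$ with the corresponding subscript. Thus
$\oo_w=\eps^{-2}\varpi_V(y)+2\eps^{-1}\kappa\mathbf 1(y)$, which is $O(\eps^{-2})$ and
vanishes outside $B(\gamma;\eps)$. So $\oo_U$ is bounded in $L^\infty L^1$. In the
variables $(t,y)$, the operator $\partial_t+(w+m)\cdot\nabla_x$ becomes
$\partial_t+\eps^{-2}(W_V-V+\eps\kappa Z)\cdot\nabla_y$. By \eqref{algebra},
\[
\partial_t\oo_w+\dv\big((w+m)\oo_w\big)=\eps^{-2}\big(\varpi_P+2\kappa'\mathbf 1\big)(y)
=\curl\big(\eps^{-1}W_P(y)+\eps^{-1}\kappa'Z(y)\big),
\]
where
\[
P=\dot V-\eps^{-1}\kappa V^\perp=\kappa m^\perp-\eps\dot m .
\]
The terms of order $\eps^{-1}$ in $P$ have cancelled, and $|P|\le C$ by
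\eqref{mbounds}. Now $\curl\E(U)=\partial_t\oo_U+\dv(U\oo_U)$, and
$\dv X=\curl X^\perp$ for every field $X$. Using \eqref{trail}, we conclude that
$\E(U)-\E(a)-F$ has the same curl in $\Omega$ as
\begin{equation}\label{remainder}
\eps^{-1}W_P(y)+\big((c-m)\,\oo_w+(z+w)\,\oo_a+U\oo_z\big)^\perp .
\end{equation}
So the two fields differ by a gradient.

Each term of \eqref{remainder} is negligible. For $\eps^{-1}W_P(y)$ and $(z+w)\oo_a$
this follows from the decay of $W$ and $Z$ and from \eqref{trailbounds}. The term
$(c-m)\oo_w$ vanishes outside $B(\gamma;\eps)$, and it is $O(\eps^{-1})$ because
$|c-m|\le C\eps$ in that disc. Finally, $U$ is bounded in $L^\infty L^2$, while $\oo_z$
is uniformly bounded and tends to zero in $L^\infty L^2$. Note also that
$U-a-\eps^{-1}W_\tau(y)=z-W_m(y)+\kappa Z(y)$ tends to zero in $L^\infty L^2$.

It remains to cut off and to smooth. On the annulus
$\mathcal A=\{3/4\le|x|\le1\}$ the field $z+w$ is $O(\eps)$ and its time derivative is
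$O(1)$, in every $C^k$ norm in $x$. It depends on $a$ only through the term $-W_m(y)$,
whose time derivative is $O(\eps)$ in the same norms. Write $z+w=\nabla^\perp\Psi$,
with $\Psi$ vanishing at a fixed point of $\mathcal A$. Fix
$\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\{|x|\le3/4\}$, and let
$e=\nabla^\perp((\chi-1)\Psi)$. Then $U+e=a+\nabla^\perp(\chi\Psi)$ has compact support
in $\Omega$, we have $e=O(\eps)$ in $C^1(\overline\Omega)$, and, uniformly,
\[
\E(U+e)-\E(U)=\partial_te+O(\eps)=F_0+O(\eps).
\]
Here $F_0$ is bounded in $C^1(\overline\Omega)$ and does not depend on $a$. So $U+e$
satisfies \eqref{shape} and \eqref{error} with $G=F+F_0$. For fixed $\eps$, the first
derivatives of $U+e$ in $t$ and $x$ are bounded in $L^\infty(\Omega)\cap BV(\Omega)$,
uniformly in $t$. Their mollifications in $x$ therefore converge in $L^\infty L^2$. We
take for $u^\eps$ a mollification of $U+e$ at a sufficiently small scale.
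\end{proof}

\begin{proof}[Proof of Claim \ref{average}]
Integrate by parts and use \eqref{shape}, \eqref{stress} and $\dv\Phi=0$. This gives
\begin{equation}\label{balance}
\int_0^T\!\!\int_\Omega\E(u^\eps)\cdot\Phi\,dx\,dt
=\int_0^T\!\!\int_\Omega b\cdot\Phi\,dx\,dt
-\beta\int_0^T\nabla\Phi(t,\gamma(t/\eps)):(\tau\otimes\tau)(t/\eps)\,dt+o(1).
\end{equation}
Let $\bar\Phi(t,x)$ be the average of $O^{-1}\Phi(t,Ox)$ over all rotations $O$. It is
divergence-free, compactly supported and equivariant under rotations, so
$\bar\Phi=\alpha(t,|x|)x^\perp$ for some $\alpha$. The powers of an irrational rotation
are equidistributed. Hence the last integral in \eqref{balance} converges to
\begin{align*}
\int_0^T\frac1L\int_0^L\nabla\bar\Phi(t,\gamma):\tau\otimes\tau\,ds\,dt
&=\int_0^T\frac1L\int_0^L\partial_r\alpha(t,|\gamma|)\,\frac{d|\gamma|}{ds}\,
(\gamma^\perp\cdot\tau)\,ds\,dt\\
&=\frac1L\int_0^T\!\!\int q\,\partial_r\alpha\,dr\,dt
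=-\frac1L\int_0^T\!\!\int\alpha\,q'\,dr\,dt .
\end{align*}
On the other hand, by the definition of $b$,
\[
\int_\Omega b\cdot\Phi\,dx=\int_\Omega b\cdot\bar\Phi\,dx=-\frac\beta L\int\alpha\,q'\,dr .
\]
The two terms on the right of \eqref{balance} therefore cancel in the limit.
\end{proof}

Proposition~\ref{ex2} now follows, as explained above.
\end{proof}

\end{document}
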